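\documentclass[a4paper]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\SOAC}{\textsc{SOAC}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}

\title{Optimizing Atomic Congestion on Arbitrary Networks:\\ A Dichotomy for a Fixed Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing a system-optimal routing in an atomic congestion game is NP-hard already for two agents, because latency functions can encode disjoint paths in a digraph. This argument does not apply to the affine and polynomial latencies on which most of the theory is built. We show that for these latencies, and for every fixed number $k$ of agents, both a system optimum and a pure Nash equilibrium can be computed exactly in polynomial time on \emph{every} directed network. For affine latencies, the dependence on the number $n$ of vertices is $n^{O(k^2\log k)}$.

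More generally, we classify all classes of latency functions, subject to a mild effectiveness condition. Unless P${}={}$NP, the system optimum is computable in polynomial time for every fixed $k$ if and only if one more agent on an occupied link can neither lower the link's total cost nor raise it by an unbounded factor. The algorithm has as special cases the Feldman--Ruhl theorem on directed Steiner networks and the recent polynomial-time solvability of directed $k$-disjoint shortest paths.
\end{abstract}

{\bf Keywords:} Atomic congestion games, System optimum, Pure Nash equilibria, Disjoint paths, Complexity dichotomy.

\section{Introduction}

In an atomic congestion game~\cite{Rosenthal}, each of $k$ agents selects a path from its origin to its destination in a directed network. On every link of that path, it pays a \emph{latency} that depends on how many agents selected the link. A \emph{system optimum} is a selection that minimizes the sum of all payments. It is what a central planner would implement, and it is the benchmark against which the price of anarchy measures selfish behavior~\cite{AAE,CK}.

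For an unbounded number of agents, much is known about this benchmark. Meyers and Schulz~\cite{MS} proved NP-hardness for most variants of the problem, and approximation algorithms were given by Makarychev and Sviridenko~\cite{MakS} and by Paccagnan and Gairing~\cite{PG}. Brand, Ganian, Kalyanasundaram, and Mc~Inerney~\cite{BGKM} asked where the exact problem, which they call \SOAC, becomes tractable. They allow arbitrary latencies and many agents, and obtain a fixed-parameter algorithm for networks that have bounded capacities and decompose along small edge cuts.

We study the complementary setting, in which the network is arbitrary and $k$ is fixed. At first sight there is nothing to gain. Unit capacities turn \SOAC\ into the directed disjoint paths problem, which is NP-hard for two pairs~\cite{FHW}. However, this reduction needs an unbounded penalty for sharing a link. With latencies of the form $a_ex$, sharing merely doubles what each of two agents pays. To our knowledge, neither a polynomial-time algorithm nor a hardness result was known even for two agents with such latencies.

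The same gap exists for pure Nash equilibria. They can be found efficiently if all agents have the same origin and destination~\cite{FPT}. Finding one is PLS-complete for unboundedly many agents, even with linear latencies~\cite{FPT,ARV}, and for three agents if each is confined to its own subnetwork~\cite{AS}. We are not aware of a polynomial-time algorithm for a fixed number of agents with, say, affine latencies in the standard model.

Two special cases are known to be tractable on all digraphs. If the users of a link split a fixed price, then \SOAC\ is \textsc{Directed Steiner Network}, which Feldman and Ruhl~\cite{FR} solved in time $n^{O(k)}$. If instead latencies are positive and strictly increasing, then asking whether congestion can be avoided \emph{at no extra cost} is the directed $k$-\textsc{Disjoint Shortest Paths} problem. Its complexity was posed as a question in 1998~\cite{ET} and settled only in November 2026, by Cao, Qi, and Wang~\cite{CQW}, by Amiri~\cite{Amiri}, and by Lochet, Ramanujan, and Saurabh~\cite{LRS}. Neither case covers the basic trade-off of congestion games, between paying for a crowded link and paying for a detour.

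\paragraph{Our Contributions.}
Write $c_e(x)=x\cdot\ell_e(x)$ for the total cost of a link $e$ with latency function $\ell_e$ and $x$ users. Our main result (Theorem~\ref{thm:main}) is that \SOAC\ can be solved with $n^{O(k^2\gamma\log(k\gamma))}$ arithmetic operations on any $n$-vertex digraph, provided that
\[
0\le c_e(x)-c_e(x-1)\le\gamma\cdot c_e(1)\qquad\text{for all links $e$ and all $1\le x\le k$.}
\]
Different links may have arbitrarily different costs, and no convexity or concavity is required. For fixed $k$, this covers polynomials of bounded degree with non-negative coefficients, fair cost sharing, and mixtures of the two. For non-decreasing latencies the exponent improves to $O(k\gamma\log(k\gamma))$. For every fixed $\gamma\ge3$, this is optimal up to the logarithmic factor under the Exponential Time Hypothesis (Theorem~\ref{thm:eth}).

Neither inequality can be dropped (Theorems~\ref{thm:drop} and~\ref{thm:cliff}), which gives a dichotomy over classes of latency functions (Theorem~\ref{thm:dichotomy}). Applied to Rosenthal's potential, the algorithm also computes pure Nash equilibria (Theorem~\ref{thm:nash}). Table~\ref{tab:results} lists some consequences.

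The closest earlier algorithms are those of~\cite{Amiri,LRS}. Like them, we run a dynamic program over vertex sets that are defined by distances and crossed only a few times by the solution. As they do, and as in classical metric decompositions~\cite{Bartal}, we find such sets by averaging over a threshold. Their analysis needs each solution path to be a shortest path, so that $k$ fixed distance functions measure progress at all scales. A system optimum has no such property, and so we must use new distance functions at each location and scale. In a recursive partition, the resulting boundaries would pile up over unboundedly many scales. We avoid this by working with overlapping \emph{covers}, which lets each scale ignore all larger ones. Our main technical step (Lemma~\ref{lem:derive}) constructs these covers in spite of the asymmetry of directed distances.

\begin{table}[t]
\centering\small
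\begin{tabular}{lll}
\hline
Latency functions & System optimum & Source\\
\hline
$a_ex+b_e$ & $n^{O(k^2\log k)}$ & Thm.~\ref{thm:main}\\
polynomials of fixed degree $p$ & $n^{O(k^{p+1}\log k)}$ & Thm.~\ref{thm:main}\\
$c_e$ concave and non-decreasing & $n^{O(k^2\log k)}$ & Thm.~\ref{thm:main}\\
one function with $c(x+1)<c(x)$ & NP-hard for $k=x+1$ & Thm.~\ref{thm:drop}\\
one function with capacity $x$ & NP-hard for $k=3x-1$ & Thm.~\ref{thm:cliff}, via~\cite{Bentert}\\
\hline
\end{tabular}
\caption{\SOAC\ with $k$ agents on arbitrary digraphs. Coefficients are non-negative, and factors polynomial in the input length are omitted.}
\label{tab:results}
\end{table}

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$. Digraphs have no loops or parallel arcs; parallel arcs can be removed by subdividing them and giving one half latency zero. Paths are directed and simple, and may consist of a single vertex. The subpath of a path $R$ from $u$ to $v$ is denoted by $R[u,v]$.

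\paragraph{Formal Problem Definition.}
A \emph{latency function} is a map $\ell$ from the positive integers to $\mathbb{Q}_{\ge0}\cup\{\infty\}$ with $\ell(1)<\infty$. Its \emph{total cost function} is $c(x)=x\cdot\ell(x)$, with $c(0)=0$.

An instance $I$ consists of a digraph $G=(V,E)$ with $n$ vertices and at least one arc, $k\ge2$ agents, and the values $\ell_e(1),\dots,\ell_e(k)$ for each arc $e$. Agent $i$ has an origin $s_i$ and a destination $t_i$ reachable from $s_i$. Numbers are encoded in binary, and $|I|$ is the length of the encoding. A \emph{flow assignment} is a tuple $P=(P_1,\dots,P_k)$, where $P_i$ is an $s_i$--$t_i$ path. We write $V(P)$ for the set of vertices on these paths, and $f_P(e)$ for the number of them that contain $e$.

\medskip\noindent
\fbox{\begin{minipage}{0.96\textwidth}
System Optimum Atomic Congestion (\SOAC)\\
\textbf{Input:} An instance $I$ as above.\\
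\textbf{Task:} Find a flow assignment $P$ minimizing $\cost(P)=\sum_{e\in E}c_e(f_P(e))$.
\end{minipage}}
\medskip

\noindent Hardness results refer to deciding whether the minimum is at most a given rational number.

\paragraph{Classes of Latency Functions.}
Our algorithm applies to the following instances.

\begin{definition}
For an integer $\gamma\ge1$, an instance is \emph{$\gamma$-bounded} if all its latencies are finite and $0\le c_e(x)-c_e(x-1)\le\gamma c_e(1)$ for all $e\in E$ and $x\in[k]$.
\end{definition}

This condition is preserved under non-negative linear combinations of latency functions. Since $x^{j+1}-(x-1)^{j+1}\le(j+1)k^j$ for $x\in[k]$, polynomials of degree at most $p$ with non-negative coefficients give $(p+1)k^p$-bounded instances. Concave non-decreasing total costs give $1$-bounded instances.

A class $\LL$ of latency functions can violate the condition in two ways. Let $x\ge1$.
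\begin{itemize}
\item $\LL$ has a \emph{drop} at $x$ if $c(x+1)<c(x)$ for some $\ell\in\LL$.
\item $\LL$ has a \emph{cliff} at $x$ if for every integer $M\ge1$, some $\ell\in\LL$ satisfies $c(x+1)>M\cdot\max_{y\le x}c(y)$.
\end{itemize}
A reduction that exploits a cliff must be able to write these functions down. A cliff at $x$ is \emph{effective} if the first $3x$ values of a suitable $\ell$ can be computed in time polynomial in $M$. For instance, any function that takes the value $\infty$ gives an effective cliff, as does the class of all monomials. We call $\LL$ \emph{effective} if it has an effective cliff or no cliff at all.

\paragraph{Complexity Assumptions.}
We refer to~\cite{Cygan} for W[1]-hardness and the Exponential Time Hypothesis (ETH).

\section{Obstacles to Tractability}

We begin by delimiting what an algorithm can achieve. All three results in this section are short reductions from known hard problems. The first shows that a single drop suffices for hardness.

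\begin{theorem}\label{thm:drop}
Let $\ell$ be a finite-valued latency function with $c(x+1)<c(x)$. Then \SOAC\ is NP-hard for $x+1$ agents, even if every arc has latency function $\ell$.
\end{theorem}

\begin{proof}
Given a digraph $H$ and distinct vertices $s,t,s',t'$, it is NP-hard to decide whether $H$ has vertex-disjoint $s$--$t$ and $s'$--$t'$ paths~\cite{FHW}. Let $m=|E(H)|+4$, and let $M$ be the least integer with $M(c(x)-c(x+1))>m\,c(1)$. Add to $H$ a path $R$ with $M$ arcs on new vertices, say from $u$ to $v$. Also add a new vertex $z$ and the arcs $tu$, $vs'$, $sz$, $zt'$. There are $x$ agents from $u$ to $v$ and one agent from $s$ to $t'$.

The first $x$ agents must use $R$. The last agent uses all arcs of $R$ or none, and it can use $R$ if and only if the two disjoint paths exist. If it uses $R$, the cost is at most $Mc(x+1)+m\,c(1)<Mc(x)$. Otherwise the cost is at least $Mc(x)$.
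\end{proof}

A cliff acts as a capacity constraint. Bentert, Cavallaro, Heindl, Kawarabayashi, Kreutzer, and Schr\"oder~\cite{Bentert} proved that, for every $x\ge1$, it is NP-complete to decide whether $3x-1$ given pairs in a digraph can be linked by paths that use each vertex at most $x$ times.

\begin{theorem}\label{thm:cliff}
If $\LL$ has an effective cliff at $x$, then \SOAC\ is NP-hard for $3x-1$ agents, even if all arcs have the same latency function from $\LL$.
\end{theorem}

\begin{proof}
Take an instance of the problem above. Split each vertex $v$ into an arc $v^{\mathrm{in}}v^{\mathrm{out}}$, and replace each original arc $uv$ by $u^{\mathrm{out}}v^{\mathrm{in}}$. For each pair $(s,t)$, create an agent from $s^{\mathrm{in}}$ to $t^{\mathrm{out}}$. The desired paths exist if and only if some flow assignment puts at most $x$ agents on each arc. Let $M$ be the number of arcs, and give each arc the same $\ell\in\LL$ with $c(x+1)>M\max_{y\le x}c(y)$.

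If $c$ is non-decreasing on $\{x+1,\dots,3x-1\}$, then the desired paths exist if and only if the optimum is at most $M\max_{y\le x}c(y)$. In general, we exclude loads above $x$ as follows: the functions produced by the effective cliff either all have this monotonicity property, and we are done, or one of them has a drop at some $y\le3x-2$. In the latter case, fix that function. Then $c(y+1)$ and $c(1)$ are finite, and the reduction of Theorem~\ref{thm:drop} applies with $y+1\le3x-1$ agents; it only uses the loads $1$, $y$, $y+1$, and we take $M=1$ there if $c(y)=\infty$. Agents whose origin equals their destination bring the number up to $3x-1$.
\end{proof}

Even without drops and cliffs, the degree of the polynomial has to grow with $k$.

\begin{theorem}\label{thm:eth}
\SOAC\ is \textup{W[1]}-hard parameterized by $k$ on $3$-bounded instances with increasing affine latencies. Under ETH, it cannot be solved on these instances in time $g(k)\cdot|I|^{o(k)}$ for any computable function $g$.
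\end{theorem}

\begin{proof}
Both lower bounds hold for finding arc-disjoint paths between $k$ given pairs in an acyclic digraph~\cite{Chitnis}. Identify the vertices with $1,\dots,n$ in topological order, and set $\ell_{uv}(x)=(v-u)(k+x)$. Then $c_{uv}(x)-c_{uv}(x-1)=(v-u)(k+2x-1)\le3c_{uv}(1)$ for $x\in[k]$. Moreover, $c_{uv}(x)\ge(k+1)(v-u)x$, with equality exactly when $x\le1$. So every flow assignment costs at least $(k+1)\sum_i(t_i-s_i)$, with equality exactly when its paths are arc-disjoint.
\end{proof}

\section{A Polynomial-Time Algorithm for \SOAC}

This section proves our main result.

\begin{theorem}\label{thm:main}
On $\gamma$-bounded instances, \SOAC\ can be solved deterministically in time $n^{O(k^2\gamma\log(k\gamma))}\cdot|I|^{O(1)}$. If, in addition, all latency functions are non-decreasing, then it can be solved in time $n^{O(k\gamma\log(k\gamma))}\cdot|I|^{O(1)}$.
\end{theorem}

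We first show that an optimal flow assignment travels only a short distance inside any set of small diameter. From this, we deduce that $V$ can be built up from single vertices through sets that have short descriptions and are rarely entered by the optimum. A dynamic program then follows this construction without knowing it in advance.

As preprocessing, scale all costs to integers and replace $c_e(x)$ by $(k|E|+1)c_e(x)+x$. This preserves $\gamma$-boundedness and the monotonicity of latencies. The added terms sum to at most $k|E|$, so every optimum of the new instance is an optimum of the old one.

Define the \emph{length} of an arc as $w(e)=c_e(1)\ge1$, and let $w(E)$ be the sum of all lengths. Let $d(u,v)$ be the length of a shortest $u$--$v$ path, or $w(E)$ if there is none. Then $d$ satisfies the triangle inequality, but it need not be symmetric. For non-empty $Z\subseteq V$, let $\diam(Z)=\max_{u,v\in Z}d(u,v)$.

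\paragraph{Optimal Flow Assignments Are Thin.}
The following is the only consequence of $\gamma$-boundedness that we need.

\begin{definition}
A flow assignment $P$ is \emph{$\theta$-thin} if, for every non-empty $Z\subseteq V$, one can choose for each agent $i$ vertex-disjoint subpaths of $P_i$ covering $V(P_i)\cap Z$, such that altogether at most $\theta$ subpaths are chosen and their lengths sum to at most $\theta\cdot\diam(Z)$.
\end{definition}

\begin{lemma}\label{lem:thin}
Every optimal flow assignment $P$ is $2k^2\gamma$-thin. If the latency functions are non-decreasing, then it is $k\gamma$-thin.
\end{lemma}

\begin{proof}
Fix $Z$ and let $D=\diam(Z)$. If $D=w(E)$, we choose the entire paths $P_1,\dots,P_k$. Otherwise, there is a path of length at most $D$ from any vertex of $Z$ to any other; we call such a path a \emph{connector}. Fix an agent $i$ whose path meets $Z$, and let $z_0,\dots,z_p$ be the vertices of $Z$ on $P_i$, in order.

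Suppose first that latencies are non-decreasing. Then $c_e(x)-c_e(x-1)\ge\ell_e(x)\ge w(e)$, so removing agent $i$ from $P_i[z_0,z_p]$ saves at least the length of this subpath. Sending the agent along a connector instead costs at most $\gamma D$, and shortening the resulting walk to a path costs nothing extra. By optimality, $P_i[z_0,z_p]$ has length at most $\gamma D$. Choosing this subpath for each agent shows that $P$ is $k\gamma$-thin.

In general, an agent may travel for free alongside others, and so we reroute all agents together. Call the arc-disjoint paths $P_i[z_{a-1},z_a]$, $a\in[p]$, \emph{excursions}. Initially all excursions are \emph{free}. Agent $i$ replaces $P_i[z_0,z_p]$ by a connector. We then consider the agents $j\ne i$ one at a time. If $P_j$ has no vertex on a currently free excursion, it is left unchanged. Otherwise, let $y$ and $y'$ be its first and last such vertices, lying on free excursions $L$ and $L'$ (possibly $L=L'$). We \emph{reserve} $L$ and $L'$ for $j$, so that they are no longer free. Agent $j$ replaces $P_j[y,y']$ by the walk that follows $L$ from $y$ to its end, takes a connector to the start of $L'$, and follows $L'$ to $y'$.

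Let $g(e)$ be the number of agents whose new walk uses $e$ outside of its connector. Each excursion has lost agent $i$ and gained at most one agent, and no other arc has gained any. Hence $g(e)\le f_P(e)$ for every arc $e$.

If $e$ lies on an excursion that is still free at the end, then $g(e)=0$. Indeed, this excursion was free throughout, so an unchanged path avoids it, and a retained prefix or suffix of a path $P_j$ has at most one vertex on it. Before the rerouting, such an arc cost at least $c_e(1)=w(e)$.

Shorten all walks to paths, and call the resulting flow assignment $P'$. If $\kappa(e)$ connectors contain $e$, then $f_{P'}(e)\le g(e)+\kappa(e)$. By $\gamma$-boundedness, $c_e(f_{P'}(e))\le c_e(g(e))+\gamma w(e)\kappa(e)$. There are at most $k$ connectors. So if $W$ is the total length of the excursions that remain free, then
\[
\cost(P')\le\cost(P)-W+k\gamma D,
\]
and optimality gives $W\le k\gamma D$.

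Delete from $P_i[z_0,z_p]$ the arcs and inner vertices of the at most $2(k-1)$ reserved excursions. This leaves at most $2k-1$ vertex-disjoint subpaths, which cover $z_0,\dots,z_p$ and have total length $W$. Doing this for each $i$ separately proves the lemma.
\end{proof}

\paragraph{Covering a Thin Flow Assignment.}
For $C\subseteq V$ and $\rho\ge0$, let
\begin{align*}
B^+(C,\rho)&=\{v\in V\mid d(u,v)\le\rho\text{ for some }u\in C\},\\
B^-(C,\rho)&=\{v\in V\mid d(v,u)\le\rho\text{ for some }u\in C\}.
\end{align*}
If $C=\{u\}$, we write $B^\pm(u,\rho)$ and call this set a \emph{ball}. There are at most $2n^2$ distinct balls, and they include $V$ and all singletons. A \emph{$t$-region} is a set that can be expressed using $\cup$, $\cap$, $\setminus$ and at most $t$ occurrences of balls. All $t$-regions can be listed in time $n^{O(t)}\cdot|I|^{O(1)}$.

For a flow assignment $P$ and $U\subseteq V$, let $P[U]$ consist of the maximal subpaths of $P_i$ with all vertices in $U$, listed separately for each agent $i$. Let $|P[U]|$ be their total number.

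\begin{definition}\label{def:derive}
Fix $P$ and an integer $K\ge k$. A set $U\subseteq V$ is \emph{admissible} if it is a $K$-region and $|P[U]|\le K$. The \emph{derivable} sets form the smallest family that contains all singletons and is closed under the following rule: if $U$ is admissible and $U\cap V(P)\subseteq U_1\cup U_2\cup U_3$ for derivable, not necessarily distinct, sets $U_1,U_2,U_3$, then $U$ is derivable.
\end{definition}

Every derivable set is admissible. Note that $U_1,U_2,U_3$ may overlap and need not be contained in $U$.

\begin{lemma}\label{lem:derive}
Let $P$ be $\theta$-thin for an integer $\theta\ge k$. Set $N=89\theta$, $h=\lceil\log_2N\rceil$, and $K=(17+2h)N$. Then $V$ is derivable.
\end{lemma}

\begin{proof}
Call a set $S$ \emph{settled} if $S\cap V(P)$ is contained in a derivable set. Subsets of settled sets are settled, and Definition~\ref{def:derive} gives:
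\begin{equation}\label{eq:rule}
\text{an admissible set covered by three settled sets is derivable, hence settled.}
\end{equation}
We show by induction on $r\in\{\frac12,1,2,4,\dots\}$ that every set of diameter at most $r$ is settled. Since $V$ is admissible, the lemma then follows from~\eqref{eq:rule}. For $r=\frac12$, such a set is a singleton. So let $\diam(S)\le r$, and assume that all sets of diameter at most $r/2$ are settled.

Pick $v_0\in S$, and set $Z=B^+(v_0,2r)\cap B^-(v_0,2r)$ and $\delta=r/22$. Then $\diam(Z)\le4r=88\delta$. Take the subpaths that thinness provides for $Z$. Split each of them into vertex-disjoint \emph{pieces} by repeatedly removing a maximal prefix of length at most $\delta$ and discarding the arc that follows it. A piece together with its discarded arc is longer than $\delta$. Hence there are at most $\theta+88\theta=N$ pieces, where pieces of different agents count as different. They have two properties:
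\begin{itemize}
\item every vertex of $P_i$ in $Z$ lies on a piece of agent $i$;
\item if $u$ equals or precedes $v$ on a piece, then $d(u,v)\le\delta$.
\end{itemize}
We have no useful bound on $d(v,u)$, so the induction hypothesis does not apply to a piece directly. The rest of the proof deals with this difficulty.

For $U\subseteq V$, let $\sigma(U)$ be the sum, over all pieces $Q$, of the number of maximal subpaths of $Q$ inside $U$. Call $U$ \emph{$t$-simple} if it is a $t$-region and $\sigma(U)\le t$. If $U\subseteq Z$, then $|P[U]|\le\sigma(U)$ by the first property. Thus every $K$-simple subset of $Z$ is admissible.

\begin{claim}\label{cl:cut}
Let $U$ be $t$-simple and meet at most $q$ pieces, where $q\ge1$. Let $|C|\le q$, let $a\ge0$, and let $\mu\ge1$ be an integer. For either sign, there is $\rho\in[a,a+\delta/\mu]$ such that both $U\cap B^\pm(C,\rho)$ and $U\setminus B^\pm(C,\rho)$ are $(t+2\mu q)$-simple.
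\end{claim}

\noindent\emph{Proof of the claim.}
The case $C=\emptyset$ is trivial. Consider $A=B^+(C,\rho)$, and let $\varphi(v)=\min_{u\in C}d(u,v)$. An arc $uv$ leaves $A$ exactly when $\varphi(u)\le\rho<\varphi(v)$. Since $\varphi(v)\le\varphi(u)+w(uv)$, this happens for a set of radii of measure at most $w(uv)$. The pieces meeting $U$ have total length at most $q\delta$. By averaging, there is $\rho\in[a,a+\delta/\mu]$ for which they leave $A$ at most $\mu q$ times in total. Entering and leaving alternate along a piece, so they enter $A$ at most $\mu q+q\le2\mu q$ times.

A maximal subpath of a piece inside $U\cap A$ starts either where one inside $U$ starts, or where the piece enters $A$. Hence $\sigma(U\cap A)\le t+2\mu q$, and likewise for $U\setminus A$. Both sets are $(t+q)$-regions. For $B^-$, use $\varphi(v)=\min_{u\in C}d(v,u)$ and exchange entering and leaving.\hfill$\diamond$

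\medskip
The next claim merges many settled balls, at the price of a smaller radius.

\begin{claim}\label{cl:merge}
Let $U\subseteq Z$ be $17N$-simple, and let $|C|\le N$. If $U\cap B^-(u,3\delta)$ is settled for every $u\in C$, then $U\cap B^-(C,2\delta)$ is settled.
\end{claim}

\noindent\emph{Proof of the claim.}
Let $a_j=3\delta-j\delta/h$. We show for $j=0,\dots,h$ that $U\cap B^-(C',a_j)$ is settled for all $C'\subseteq C$ with $|C'|\le2^j$. The case $j=0$ is the assumption, and the case $j=h$ gives the claim.

For $j\ge1$, write $C'=C_1\cup C_2$ with $|C_1|,|C_2|\le2^{j-1}$. By Claim~\ref{cl:cut} with $q=N$ and $\mu=h$, there is $\rho\in[a_j,a_{j-1}]$ such that $U\cap B^-(C',\rho)$ is $K$-simple, and hence admissible. This set is covered by the settled sets $U\cap B^-(C_1,a_{j-1})$ and $U\cap B^-(C_2,a_{j-1})$. By~\eqref{eq:rule} it is settled, and so is its subset $U\cap B^-(C',a_j)$.\hfill$\diamond$

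\medskip
We now advance a pointer along each piece, in the spirit of the pebbling algorithm for acyclic digraphs~\cite{FHW}. There, some pointer is first in the topological order and depends on no other pointer. Here, we only find a pointer that depends on fewer than half of the pieces, apart from a set of small diameter. This is enough for a second induction.

\begin{claim}\label{cl:sweep}
Let $U\subseteq Z$ be $t$-simple and meet at most $q$ pieces, where $t+12q\le17N$. Then $U$ is settled.
\end{claim}

\noindent\emph{Proof of the claim.}
We use induction on $q$. If $q=0$, then $U\cap V(P)=\emptyset$. So let $q\ge1$, and let $\QQ$ be the set of pieces that meet $U$. Call a vertex $u$ \emph{good} if $U\cap B^-(u,3\delta)$ is settled, and \emph{bad} otherwise. The \emph{good prefix} of $Q\in\QQ$ is its longest, possibly empty, prefix consisting of good vertices. Let $C$ be the set of last vertices of the non-empty good prefixes. Then $|C|\le\min(q,N)$, and all good prefixes lie in $B^-(C,\delta)$. By Claim~\ref{cl:merge}, the set $U\cap B^-(C,2\delta)$ is settled.

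If no piece of $\QQ$ has a bad vertex, this set contains $U\cap V(P)$, and we are done. Suppose for a contradiction that the set $\QQ'\subseteq\QQ$ of pieces with a bad vertex is non-empty. Let $b_Q$ be the first bad vertex of $Q\in\QQ'$. For $Q,R\in\QQ'$, write
\[
Q\to R\qquad\text{if}\qquad d(b_Q,b_R)\le5\delta<d(b_R,b_Q).
\]
We never have both $Q\to R$ and $R\to Q$. By counting, there is therefore a piece $R\in\QQ'$ such that $Q\to R$ holds for at most $q'=\lfloor(q-1)/2\rfloor$ pieces $Q$. Let $b=b_R$. We will show that $b$ is good.

Apply Claim~\ref{cl:cut} three times with $\mu=1$ to obtain
\begin{align*}
U_1&=U\cap B^-(b,\rho_1), &&\rho_1\in[3\delta,4\delta],\\
U_2&=U_1\setminus B^-(C,\rho_2), &&\rho_2\in[\delta,2\delta],\\
U_3&=U_2\setminus B^+(b,\rho_3), &&\rho_3\in[6\delta,7\delta],
\end{align*}
where $U_j$ is $(t+2jq)$-simple. In particular, $U_1$ is admissible. It is the union of the following three sets.

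First, $U_1\setminus U_2$ is contained in $U\cap B^-(C,2\delta)$, so it is settled.

Second, $U_2\setminus U_3$ is contained in $B^-(b,4\delta)\cap B^+(b,7\delta)$, which has diameter at most $11\delta=r/2$. It is settled by the induction on $r$.

Third, consider $U_3$. Suppose that a piece $Q$ contains a vertex $y\in U_3$. Then $Q\in\QQ$, and $y$ is not in the good prefix of $Q$, because $y\notin B^-(C,\delta)$. So $Q\in\QQ'$ and $b_Q$ equals or precedes $y$, which gives $d(b_Q,y)\le\delta$. Therefore
\[
d(b_Q,b)\le\delta+d(y,b)\le5\delta
\qquad\text{and}\qquad
d(b,b_Q)\ge d(b,y)-\delta>5\delta,
\]
that is, $Q\to R$. Hence $U_3$ meets at most $q'$ pieces. Since $q'<q$ and $(t+6q)+12q'\le t+12q\le17N$, the set $U_3$ is settled by the induction on $q$.

By~\eqref{eq:rule}, $U_1$ is settled. It contains $U\cap B^-(b,3\delta)$, so $b$ is good, a contradiction.\hfill$\diamond$

\medskip
Finally, $V$ is $N$-simple and meets at most $N$ pieces. Two applications of Claim~\ref{cl:cut} give $\rho,\rho'\in[r,r+\delta]$ such that $U=B^+(v_0,\rho)\cap B^-(v_0,\rho')$ is $5N$-simple. We have $S\subseteq U\subseteq Z$. By Claim~\ref{cl:sweep} with $t=5N$ and $q=N$, the set $U$ is settled, and so is $S$.
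\end{proof}

\paragraph{The Dynamic Program.}
A \emph{fragment} is a tuple $F=(F_1,\dots,F_k)$, where each $F_i$ is a set of pairwise vertex-disjoint paths. It is \emph{inside} $U$ if all its vertices lie in $U$. Its \emph{type} is the set of triples $(i,u,v)$ such that $F_i$ contains a $u$--$v$ path. Flow assignments and their restrictions $P[U]$ are fragments, and $\cost(F)$ is defined as for flow assignments.

Partial solutions on overlapping sets have to agree with each other, so we break ties consistently. Fix a bijection $\pi\colon E\times[k]\to[k|E|]$, and define the \emph{value} of $F$ as the pair
\[
\val(F)=\Bigl(\cost(F),\ \sum\nolimits_{(e,i)\,:\,e\text{ lies on a path of }F_i}2^{\pi(e,i)}\Bigr).
\]
Values are added coordinatewise and compared lexicographically. Distinct flow assignments have distinct values. From now on, let $P$ be the flow assignment of minimum value; in particular, $P$ is optimal.

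\begin{lemma}\label{lem:exchange}
For every $U\subseteq V$, the fragment $P[U]$ has strictly smaller value than every other fragment of the same type inside $U$.
\end{lemma}

\begin{proof}
Let $F\ne P[U]$ be such a fragment. In each $P_i$, replace every maximal subpath inside $U$ by the path of $F_i$ with the same ends. The paths of $F_i$ are vertex-disjoint and lie in $U$, while the remaining vertices of $P_i$ lie outside $U$. So we obtain a flow assignment $P'$ with $P'[U]=F$, and thus $P'\ne P$. Only arcs with both ends in $U$ change their users, and the contributions of these arcs to $\val(P')$ and $\val(P)$ are $\val(F)$ and $\val(P[U])$. The lemma follows from $\val(P')>\val(P)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=2k^2\gamma$, or $\theta=k\gamma$ if latencies are non-decreasing. Let $K=O(\theta\log\theta)$ be as in Lemma~\ref{lem:derive}. By Lemmas~\ref{lem:thin} and~\ref{lem:derive}, $V$ is derivable with respect to $P$.

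The algorithm keeps a table with one cell $(U,\tau)$ for each $K$-region $U$ and each set $\tau\subseteq[k]\times V\times V$ with $|\tau|\le K$. A cell is either empty or holds a fragment of type $\tau$ inside $U$. To \emph{offer} a fragment $F$ of type $\tau$ means to store it in every cell $(U,\tau)$ such that $F$ is inside $U$ and the cell is empty or holds a fragment of larger value.

A fragment is \emph{spliced} from three given fragments if, by deleting arcs, its paths can be divided into at most $4K$ parts in total, each of which is a subpath of a path of the same agent in one of the three. The algorithm proceeds as follows.
\begin{enumerate}
\item Offer every fragment that lies inside a singleton, including the empty fragment.
\item Perform as many rounds as there are $K$-regions. In each round, for every triple of (not necessarily distinct) fragments stored at the start of the round, offer all fragments spliced from them.
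\item Return the content of the cell $(V,\{(i,s_i,t_i)\mid i\in[k]\})$.
\end{enumerate}

For correctness, call an admissible set $U$ \emph{solved} once $P[U]$ is stored in the cell given by $U$ and the type of $P[U]$. By Lemma~\ref{lem:exchange}, $U$ is solved as soon as $P[U]$ is offered, and it stays solved. After the first step, all singletons are solved.

Suppose that some derivable set is unsolved at the start of a round. By Definition~\ref{def:derive}, there is then an unsolved derivable set $U$ with $U\cap V(P)\subseteq U_1\cup U_2\cup U_3$ for solved sets $U_1,U_2,U_3$. Divide each path of $P[U]$ greedily. At its first vertex not yet handled, pick a set $U_j$ that contains this vertex, and let the next part follow the path for as long as it stays in $U_j$. Each part ends at the last vertex of a path of its agent in one of $P[U],P[U_1],P[U_2],P[U_3]$, and different parts of the same agent end at different vertices. As all four sets are admissible, there are at most $4K$ parts. So $P[U]$ is offered in this round.

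Thus every round solves a new $K$-region until all derivable sets are solved. In the end $V$ is solved, and the algorithm returns $P$.

It remains to bound the running time. Since $k\le K$, there are at most $2^{K+k}n^{2K}$ sets $\tau$, and hence $n^{O(K)}$ cells, rounds, and triples per round. A spliced fragment is specified by the number of parts of each agent and, for each part in order, its two ends, the member of the triple it comes from, and whether it starts a new path. This gives $n^{O(K)}$ candidates per triple, and each can be checked and evaluated in polynomial time. The total time is $n^{O(K)}\cdot|I|^{O(1)}$.
\end{proof}

Together with the lower bounds, this gives the classification.

\begin{theorem}\label{thm:dichotomy}
Let $\LL$ be an effective class of latency functions. If $\LL$ has neither a drop nor a cliff, then \SOAC\ with latency functions from $\LL$ is solvable in polynomial time for every fixed number of agents. Otherwise, it is NP-hard for some fixed number of agents.
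\end{theorem}

\begin{proof}
If $\LL$ has a cliff, apply Theorem~\ref{thm:cliff}. Otherwise, for each $x$ there is an integer $M_x\ge1$ such that $c(x+1)\le M_x\max_{y\le x}c(y)$ for all $\ell\in\LL$. So all functions in $\LL$ are finite-valued, and $c(x)\le\gamma c(1)$ for $x\in[k]$, where $\gamma=M_1\cdots M_{k-1}$. If $\LL$ has a drop, apply Theorem~\ref{thm:drop}. If it has none, every instance with $k$ agents is $\gamma$-bounded, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Nash Equilibria and Further Consequences}

A flow assignment $P$ is a \emph{pure Nash equilibrium} if no agent $i$ can reduce its own payment $\sum_{e\in P_i}\ell_e(f_P(e))$ by changing its path. For this task, drops are no obstacle.

\begin{theorem}\label{thm:nash}
If $\ell_e(x)\le\gamma\ell_e(1)$ for all $e\in E$ and $x\in[k]$, then a pure Nash equilibrium can be computed within the time bounds of Theorem~\ref{thm:main}. In particular, for polynomial latencies of fixed degree $p$ with non-negative coefficients, time $n^{O(k^{p+1}\log k)}\cdot|I|^{O(1)}$ suffices.
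\end{theorem}

\begin{proof}
When one agent changes its path, Rosenthal's potential $\Phi(P)=\sum_e\sum_{x=1}^{f_P(e)}\ell_e(x)$ changes by the same amount as that agent's payment~\cite{Rosenthal}. So every minimizer of $\Phi$ is an equilibrium. Now $\Phi$ is the objective of \SOAC\ for the latencies $\ell'_e(x)=\frac1x\sum_{y\le x}\ell_e(y)$. Their total costs satisfy $c'_e(x)-c'_e(x-1)=\ell_e(x)$, so this instance is $\gamma$-bounded. Moreover, $\ell'_e$ is non-decreasing whenever $\ell_e$ is. For polynomials, we can take $\gamma=k^p$.
\end{proof}

\paragraph{Steiner Networks and Disjoint Shortest Paths.}
Let each arc $e$ have a weight $a_e>0$. The latencies $\ell_e(x)=a_e/x$ give a $1$-bounded instance in which a flow assignment costs the total weight of the arcs it uses. So Theorem~\ref{thm:main} solves \textsc{Directed Steiner Network} in polynomial time for fixed $k$, though with a larger exponent than in~\cite{FR}.

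Setting instead $\ell_e(1)=a_e$ and $\ell_e(x)=2a_e$ for $x\ge2$ gives a $3$-bounded instance with non-decreasing latencies. Its optimum equals the sum of the $k$ origin--destination distances exactly when arc-disjoint shortest paths exist. For vertex-disjoint paths, split each vertex into an arc of weight $\eta$, where $0<\eta<\min_ea_e$, and subtract $\eta$ from each original arc; this lengthens every path by exactly $\eta$. We thus recover the exponent $O(k\log k)$ that is sketched in~\cite{LRS}.

\paragraph{Undirected Networks and Unrouted Agents.}
Theorems~\ref{thm:main} and~\ref{thm:nash} also hold if links are undirected and traffic in both directions counts towards the same load. Replace each edge $uv$ by a new arc $yz$ that carries its latency function, together with arcs $uy$, $vy$, $zu$, $zv$ of latency zero. Theorem~\ref{thm:main} further extends to the min-max variant of~\cite{BGKM}, where a given number of agents may remain unrouted, by trying all subsets of the agents.

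\section{Concluding Remarks}

When the number of agents is fixed, the hardness of atomic congestion comes from the latency functions: without drops and cliffs, no restriction on the network is needed. This complements the structural results of~\cite{BGKM}, which handle many agents. Our exponents are large, and we have not tried to optimize the constants.

Two questions seem particularly natural. For affine latencies, the optimal exponent lies between $\Omega(k)$, assuming ETH, and $O(k^2\log k)$, and we do not know which is closer to the truth. Second, our dichotomy concerns the system optimum. Is finding a pure Nash equilibrium PLS-complete for some fixed number of agents when the latency functions have cliffs?

\end{document}
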